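\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\irr}[1]{{\rm Irr}(#1)}
\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\V}[1]{{\rm V}(#1)}
\newcommand{\N}[1]{{\rm N}(#1)}
\newcommand{\Pv}[1]{{\rm P}_{\rm v}(#1)}

\newtheorem*{thmA}{Theorem A}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{hy}[lem]{Setting}

\title{A short proof of the theorem on small proportions\\ of vanishing elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zeng, Yang and Dolfi proved that if the proportion of vanishing elements of a finite group is smaller than that of $A_7$, then it equals $\frac{m-1}{m}$ for some $m\le 6$. We give a short proof, in which the main case is settled by one linear criterion over the Eisenstein integers.
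\end{abstract}

\noindent\textbf{2020 MR Subject Classification}\quad 20C15.

\section{Introduction}

An element of a finite group $G$ is called \emph{vanishing} if it is a zero of at least one irreducible complex character of $G$, and \emph{non-vanishing} otherwise. Let $\V G$ and $\N G$ be the sets of elements of these two kinds, and put
\[
\Pv G=\frac{|\V G|}{|G|}.
\]
By Burnside's theorem on zeros of characters, this number is $0$ exactly for the abelian groups.

L.~Morotti and H.~P.~Tong-Viet \cite{MTV} found that the only values of $\Pv G$ not exceeding $\frac23$ are $0$, $\frac12$ and $\frac23$. They suggested that this pattern continues up to
\[
\mathfrak a=\Pv{A_7}=\frac{1067}{1260},
\]
which A.~Moret\'o and P.~H.~Tiep \cite{MT} showed to be the least value taken on a nonsolvable group. The conjecture was proved by Y.~Zeng, D.~Yang and S.~Dolfi \cite{ZYD}, who went on in \cite{YZD} to classify the groups concerned. The purpose of this note is to give a simpler proof of their theorem.

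\begin{thmA}[\cite{ZYD}]
If $G$ is a finite group with $\Pv G<\mathfrak a$, then $\Pv G=\frac{m-1}{m}$ for an integer $m$ with $1\le m\le 6$.
\end{thmA}

We keep the plan of \cite{ZYD}: first show that $A=\la\N G\ra$ is abelian, then use vanishing sums of roots of unity to show that $A=\N G$. Most of the work in \cite{ZYD} concerns a group of order $6$ acting on an abelian $2$-group. There, particular modules are examined one at a time (Lemmas 3.7--3.9), and a minimal counterexample is reduced to them by a case analysis (Proposition 3.10). We replace all of this by a necessary and sufficient condition for an element to vanish, consisting of three equations for one linear character (Lemma~\ref{crit}). A direct count then shows that if one element of the module vanishes, at least a quarter of them do (Proposition~\ref{quarter}). We also shorten the first step, by working with alternating forms in place of the structure theory of groups with two character degrees.

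Several smaller ideas come from earlier work. From \cite{ZYD} we take the use of orbit sums, the passage to $2$-parts, the computation for index $5$, the subgroups $K_\lambda$ of Proposition~\ref{abelian}, and two devices in Proposition~\ref{quarter}: the decomposition $A=Z\oplus\omega Z$ and the removal of the core of a kernel. Cyclic modules, which appear in one case of that proposition, are also central to \cite{YZD}. No result of these two papers is assumed. Beyond textbook material we quote only the theorem of Moret\'o and Tiep and the list of vanishing sums of at most six roots of unity, both of which are also inputs to the original proof.

Section 2 contains the quoted results and two elementary lemmas. Section 3 deals with modules for groups of order $5$ and $6$, and Theorem A is proved in Section 4. All groups are finite, and our notation for characters is that of \cite{I}.

\section{Preliminaries}

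If $M\trianglelefteq G$, inflation of characters shows that $\N G$ maps into $\N{G/M}$. In particular $\Pv{G/M}\le\Pv G$. We write $\zeta_n=e^{2\pi i/n}$.

\begin{lem}[{\cite[Theorem 3.1]{PR}}]\label{sums}
If a sum of at most six roots of unity is zero, then its terms can be partitioned into blocks, each of which is a multiple, by a root of unity, of one of
\[
\{1,-1\},\quad \{1,\zeta_3,\zeta_3^2\},\quad \{1,\zeta_5,\zeta_5^2,\zeta_5^3,\zeta_5^4\},\quad
\{\zeta_5,\zeta_5^2,\zeta_5^3,\zeta_5^4,-\zeta_3,-\zeta_3^2\}.
\]
\end{lem}

In a block of size $p\in\{2,3,5\}$ the $p$-parts of the terms are distinct, and in a block of size $6$ the $3$-parts take three values. Consequently, \emph{six roots of unity with sum zero, whose $3$-parts take at most two values, form three pairs of opposite numbers}.

\begin{thm}[\cite{MT}]\label{mt}
A group $G$ with $\Pv G<\mathfrak a$ is solvable.
\end{thm}

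Part (1) of the next lemma, and the lemma after it, go back to I.~M.~Isaacs, G.~Navarro and T.~R.~Wolf \cite{INW}. We include the proofs.

\begin{lem}\label{conj}
Let $g\in\N G$, let $W$ be an abelian normal subgroup of $G$, and let $\lambda\in\irr W$.
\begin{description}
\item[(1)] Some $G$-conjugate of $\lambda$ is fixed by $g$.
\item[(2)] If $L\le\cent GW$ and $[g,L]\le W$, then some $G$-conjugate of $\lambda$ is trivial on $[g,L]$.
\end{description}
\end{lem}

\begin{proof}
Let $\mathfrak X$ be a representation affording a character $\chi\in\irr G$ that lies over $\lambda$. The homogeneous components of $\mathfrak X_W$ correspond to the conjugates of $\lambda$. They are permuted by $\mathfrak X(g)$, which has nonzero trace and therefore fixes one of them. This gives (1).

In (2), the map $l\mapsto[g,l]$ is a homomorphism from $L$ onto $U=[g,L]$, so every element of $gU$ is conjugate to $g$. Hence $\chi(g)$ is the trace of $\mathfrak X(g)E$, where $E=|U|^{-1}\sum_{u\in U}\mathfrak X(u)$. Thus $E\ne0$, which means that $1_U$ is a constituent of $\chi_U$.
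\end{proof}

\begin{lem}\label{super}
If $F$ is a nilpotent normal subgroup of a supersolvable group $G$, then $\N G$ centralizes $F$.
\end{lem}

\begin{proof}
Suppose that $W=[\la\N G\ra,F]\neq1$. Passing to a quotient of $G$, we find a supersolvable group in which the image of $W$ has prime order, and we keep the same names for the images. Then $F$ centralizes $W$, and $[g,F]=W$ for some non-vanishing element $g$. This contradicts Lemma~\ref{conj}(2) for $\lambda\ne1_W$.
\end{proof}

\section{Auxiliary results}

In this section a group $H$ acts on the left on an abelian group $A$, which is written additively. For $\lambda\in\irr A$ and $a\in A$ put
\[
s_\lambda(a)=\sum_{h\in H}\lambda(ha),
\]
and call $a$ \emph{singular} if $s_\lambda(a)=0$ for some $\lambda$. The set of singular elements is $H$-invariant. Every preimage of a singular element of a quotient module is singular, so the proportion of singular elements in a quotient of $A$ is at most that in $A$.

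Suppose that $A$ is an abelian normal subgroup of $G$ and that $H=G/A$. If $\chi\in\irr G$ lies over $\lambda$, then $\chi_A$ is a positive multiple of $s_\lambda$ by Clifford's theorem. So in this situation \emph{the singular elements of $A$ are exactly the elements of $A\cap\V G$}.

The following is the computation of \cite[Lemma 3.3]{ZYD}.

\begin{lem}\label{five}
Let $|H|=5$. If $H$ acts nontrivially on both the Sylow $2$-subgroup and the Sylow $3$-subgroup of $A$, then at least $\frac{25}{27}$ of the elements of $A$ are singular.
\end{lem}

\begin{proof}
Let $H=\la x\ra$. The polynomial $f=1+X+\dots+X^4$ is irreducible modulo $2$ and modulo $3$. By coprime action, we may pass to a quotient and assume that $A=\mathbb F_2[X]/(f)\oplus\mathbb F_3[X]/(f)$, with $x$ acting as $X$. The elements $a$ with both components nonzero have proportion $\frac{15}{16}\cdot\frac{80}{81}=\frac{25}{27}$. For such an $a$, the elements $a,xa,x^2a,x^3a$ form a basis of $A\cong(\ZZ/6\ZZ)^4$, and their sum is $-x^4a$. The character $\lambda$ with values $-1,-\zeta_3,-\zeta_3^2,-1$ on this basis has $\lambda(x^4a)=1$, so $s_\lambda(a)=0$.
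\end{proof}

We turn to the main case.

\begin{hy}\label{set}
The group $H$ has order $6$, $A$ is a $2$-group, and $\omega\in H$ is an element of order $3$ that fixes no nonzero element of $A$.
\end{hy}

Here $1+\omega+\omega^2=0$ on $A$. So $A$ is a module over the ring $R=\ZZ[\omega]$ of Eisenstein integers, a principal ideal domain in which $R/2R$ is a field of order $4$. Angle brackets will denote additive subgroups. We use three simple facts.
\begin{description}
\item[(a)] The element $\theta=\omega-\omega^2=1+2\omega$ satisfies $\theta^2=-3$, so it acts as an automorphism of $A$.
\item[(b)] For $a\in A$, any two of $\la a\ra$, $\la\omega a\ra$, $\la\omega^2a\ra$ intersect trivially, because $\omega$ fixes no involution.
\item[(c)] Every $R$-submodule $M$ of $A$ is a direct sum of modules $R/2^kR$. So $M$ is cyclic if it has at most three involutions. If $M\ne0$ is cyclic, its generators are the elements outside $2M$, and they make up $\frac34$ of $M$.
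\end{description}

\begin{lem}\label{crit}
In Setting~\ref{set}, an element $a\in A$ is singular if and only if there are $t\in H-\la\omega\ra$ and $\nu\in\irr A$ such that, with $d=ta-a$,
\begin{equation}\label{eq}
\nu(a)=-1,\qquad \nu(d)=1,\qquad \nu(\theta d)=-1.
\end{equation}
\end{lem}

\begin{proof}
For any $t\in H-\la\omega\ra$, the terms of $s_\lambda(a)$ form an array
\[
\begin{matrix}
\lambda(a)&\lambda(\omega a)&\lambda(\omega^2a)\\
\lambda(ta)&\lambda(\omega ta)&\lambda(\omega^2ta)
\end{matrix}
\]
in which each row has product $1$. If $s_\lambda(a)=0$, the entries form three opposite pairs by Lemma~\ref{sums}. The number of pairs that meet both rows is odd. It is not three, since the products of the rows would then be opposite. So exactly one pair meets both rows. Replacing $\lambda$ by some $\lambda\circ\omega^j$, which does not change $s_\lambda$, and choosing $t$ suitably, we can make this pair the first column. The three pairs then give
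\[
\lambda(\theta a)=\lambda(\theta ta)=\lambda(d)=-1.
\]
Conversely, these equations imply $s_\lambda(a)=0$. By (a), the substitution $\nu=\lambda\circ\theta$ is a bijection of $\irr A$. It turns the equations into \eqref{eq}, because $\nu(\theta d)=\lambda(d)^{-3}$ and $\lambda(d)$ has $2$-power order.
\end{proof}

\begin{pro}\label{quarter}
In Setting~\ref{set}, if $A$ has a singular element, then at least a quarter of its elements are singular.
\end{pro}

\begin{proof}
Let $a_0\in A$ be singular.

\medskip
(1) \emph{Assume that $H\cong S_3$.} Fix an element $t$ for which \eqref{eq} can be solved with $a=a_0$, and let $Z=\cent At$. Then $t$ is an involution and $t\theta=-\theta t$. Each $a\in A$ can be written uniquely as $a=u+\omega w$ with $u,w\in Z$, namely with $w=\theta^{-1}(a-ta)$ and $u=a-\omega w$. So $A=Z\oplus\omega Z$. Here $d=-\theta w$ and $\theta d=3w$, and \eqref{eq} becomes
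\[
\nu(w)=-1,\qquad \nu(u)=\nu(\omega w)=\pm i.
\]
The restrictions of $\nu$ to $Z$ and $\omega Z$ can be chosen independently. Hence a solution $\nu$ exists if and only if
\begin{equation}\label{s3}
2w\ne0,\quad\text{and}\quad \gamma(u)=\pm i,\ \ \gamma(w)=-1\ \text{ for some }\gamma\in\irr Z.
\end{equation}

If $4Z=0$, then \eqref{s3} says that $2u$ and $2w$ are distinct and nonzero. This holds for $a_0$, so $n=|2Z|\ge4$. Thus \eqref{s3} holds for a proportion $(1-\frac1n)(1-\frac2n)\ge\frac38$ of $A$.

If $4Z\ne0$, take $\sigma\in\irr Z$ of order $8$ and put $\gamma=\sigma^2$. The elements with $\gamma(u)=\pm i$ and $\gamma(w)=-1$ form a set $X$ of size $|A|/8$. They satisfy \eqref{s3}, since $\sigma(2w)=-1$. As $\omega$ sends $(u,w)$ to $(-w,u-w)$, the pair $(\gamma(2u),\gamma(2w))$ is $(-1,1)$ on $X$, $(1,-1)$ on $\omega X$, and $(-1,-1)$ on $\omega^2X$. These three sets of singular elements are therefore disjoint, and again we obtain $\frac38$ of $A$.

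\medskip
(2) \emph{Assume that $H$ is cyclic.} Let $y$ be its involution, and consider the submodules $A^\pm=\{a\in A\mid ya=\pm a\}$. Choose $\lambda$ with $s_\lambda(a_0)=0$. Passing to a quotient, we may assume that $\ker\lambda$ contains no nonzero $H$-submodule. The involutions of $A^+$ and of $A^-$ all lie in $S=A^+\cap A^-$, and $2S=0$. The homomorphism $S\to\{\pm1\}^2$ given by $a\mapsto(\lambda(a),\lambda(\omega a))$ is injective, because its kernel is an $H$-submodule of $\ker\lambda$. So $A^+$ and $A^-$ are cyclic $R$-modules, by (c).

\smallskip
(2a) \emph{Suppose that $A\ne A^++A^-$.} If $(1+y)a=2p$ with $p\in A^+$, then $a-p\in A^-$. Hence $(1+y)A\not\le2A^+$, and so $(1+y)A=A^+$ by (c). The $R$-module $(1-y)A\le A^-$ is nonzero and cyclic, so it is generated by $(1-y)b$ for $\frac34$ of the elements $b\in A$. For such an element $b$,
\[
A=Rb+A^+=Rb+(1+y)A.
\]
Since $1+y$ is nilpotent on $A$, it follows that $b$ generates $A$ as an $H$-module. Write $a_0=rb$ with $r\in\ZZ H$. As $r$ commutes with $H$, we get $s_{\lambda\circ r}(b)=s_\lambda(a_0)=0$. So all these elements $b$ are singular.

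\smallskip
(2b) \emph{Suppose that $A=A^++A^-$.} We first show that $4A^-\ne0$. Otherwise $y$ is trivial on $2A$. Take $t=\omega^jy$, $d$ and $\nu$ satisfying \eqref{eq} for $a_0$. Then $2d=2\omega^ja_0-2a_0$, while $\nu(2\omega d)=\nu(\theta d-d)=-1$; in particular $\omega^j\ne1$. Thus $2a_0$ and $2\omega^ja_0=2a_0+2d$ generate the group $2Ra_0$, and both lie in $\ker\nu$. But $2\omega d\in2Ra_0$, a contradiction.

Next, let $a\in A$ and $d=ya-a$. We claim that
\begin{equation}\label{c6}
a\text{ is singular whenever }\theta d\notin\la2a,d\ra.
\end{equation}
Indeed, $a\notin\la2a,d,\theta d\ra$, as otherwise applying $y-1$ would give $d\in2Rd$ and so $d=0$. Hence, in $A/\la2a,d\ra$, the images of $a$ and $\theta d$ generate nontrivial cyclic groups with trivial intersection. Some character of this quotient takes the value $-1$ on both elements, and it solves \eqref{eq}.

Now let $a=p+q$, where $p\in A^+$, $q\in A^-$ and $4q\ne0$, and suppose that $a$ is not singular. Here $d=-2q$ and $\theta d=d-4\omega q$, so \eqref{c6} gives
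\[
4\omega q=z+kq\qquad\text{with } z\in\la p\ra,\ k\in\ZZ.
\]
Then $z\in S$, so $8\omega q=2kq$, and both sides are zero by (b). Thus $q$ has order $8$, $kq\in\{0,4q\}$, and $z$ is one of the two nonzero elements $4\omega q$ and $4\omega^2q$. By (b), at least one of $\la p\ra$, $\la\omega p\ra$, $\la\omega^2p\ra$ contains neither of them. Therefore, for all $p\in A^+$ and all $q\in A^-$ with $4q\neq0$, at least one of
\[
p+q,\qquad \omega p+q,\qquad \omega^2p+q
\]
is singular. By (c), at least $\frac34$ of the elements $q\in A^-$ have $4q\ne0$. The fibres of the addition map $A^+\times A^-\to A$ have equal size, so the proportion of singular elements is at least $\frac13\cdot\frac34=\frac14$.
\end{proof}

\section{Proof of the main theorem}

The value of $\mathfrak a$ matters only through Theorem~\ref{mt} and the inequality $\mathfrak a<\frac67$. For solvable groups we shall assume just that $\Pv G<\frac67$, that is, $|\N G|>|G|/7$. The normal subgroup $\la\N G\ra$ then has index at most $6$.

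\begin{pro}\label{abelian}
If $G$ is solvable and $\Pv G<\frac67$, then $\la\N G\ra$ is abelian.
\end{pro}

\begin{proof}
Let $G$ be a counterexample of least order, and put $K=\la\N G\ra$, $m=[G:K]$ and $W=K'\neq 1$. The image of $K$ in each proper quotient of $G$ is abelian. So $W$ is a minimal normal subgroup of $G$, and hence an elementary abelian $p$-group for some prime $p$.

We first show that $W$ is central in $K$. By Clifford's theorem, $\irr W$ is a direct product of irreducible modules for the abelian group $K/W$. An element of $K$ that fixes a nontrivial member of one of these factors fixes the whole factor. So if $\lambda$ has a nontrivial component in every factor, its stabilizer in $K$ is $\cent KW$. This subgroup is normal in $G$, so it is also the stabilizer in $K$ of each $G$-conjugate of $\lambda$. Lemma~\ref{conj}(1) gives $\N G\subseteq\cent KW$, as wanted.

Each $\lambda\in\irr W$ now defines an alternating bimultiplicative form $(g,k)\mapsto\lambda([g,k])$ on $K$, with radical
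\[
K_\lambda=\{g\in K\mid [g,K]\le\ker\lambda\}.
\]
Let $\lambda\ne1_W$. Then $K/K_\lambda$ is a nonzero symplectic space over $\mathbb F_p$, so its order is an even power of $p$. The number $n$ of $G$-conjugates $\mu$ of $\lambda$ divides $m$, and the $n$ subgroups $K_\mu$ cover $\N G$ by Lemma~\ref{conj}(2). Hence
\[
\frac17<\frac{|\N G|}{|G|}\le\frac{n}{m\,[K:K_\lambda]}.
\]
This forces
\begin{equation}\label{four}
[K:K_\lambda]=4\quad\text{and}\quad n=m\qquad\text{for every }\lambda\ne1_W.
\end{equation}
So $p=2$, and $m$ is odd because it divides $|W|-1$. As $W$ is an irreducible $G/K$-module, $(m,|W|)$ is one of $(1,2)$, $(3,4)$, $(5,16)$.

For $g\in\N G$, let $X_g$ be the group of characters of $W$ that are trivial on $[g,K]$. It meets every $G$-orbit on $\irr W$ by Lemma~\ref{conj}(2), so $|X_g|\ge1+(|W|-1)/m$. In each of the three cases, $|X_g|^2\ge|W|$.

Choose $g,h\in\N G$ that do not commute. Both $X_g$ and $X_h$ lie in the proper subgroup of characters that are trivial on $[g,h]$, so they share some $\mu\ne1_W$. Thus $g,h\in K_\mu$. Choose $\lambda$ with $\lambda([g,h])=-1$. Then $K=\la g,h\ra K_\lambda$ by \eqref{four}, and since $K_\mu\ne K$ there are $k,l\in K_\lambda$ with $\mu([k,l])=-1$. For the form defined by $\lambda\mu$, the pairs $(g,h)$ and $(k,l)$ are hyperbolic and orthogonal to each other. Hence $[K:K_{\lambda\mu}]\ge16$, contrary to \eqref{four}.
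\end{proof}

\begin{thm}\label{key}
If $G$ is solvable and $\Pv G<\frac67$, then $\N G$ is an abelian normal subgroup of $G$.
\end{thm}

\begin{proof}
By Proposition~\ref{abelian}, $A=\la\N G\ra$ is an abelian normal subgroup of index $m\le6$. Regard it as a module for $H=G/A$, as in Section 3. For a prime $p$, let $A_p$ be its Sylow $p$-subgroup, $A_{p'}$ its $p$-complement, and $a_p$ the $p$-part of $a\in A$. We must show that $A$ has no singular element. Since $|\N G|>|G|/7$, the proportion of singular elements in $A$ is less than $1-\frac m7$.

Suppose that $s_\lambda(a)=0$ for some $a\in A$ and $\lambda\in\irr A$. Then $m>1$; let $p$ be the largest prime divisor of $m$. The group $G/A_{p'}$ has a normal Sylow $p$-subgroup of index at most $2$, so it is supersolvable. Since $A$ is generated by $\N G$, Lemma~\ref{super} shows that the Sylow $p$-subgroup of $H$ centralizes $A/A_{p'}\cong A_p$. The $p$-part of $\lambda(ha)$ is $\lambda(ha_p)$. So the $p$-parts of the terms of $s_\lambda(a)$ are all equal if $m\le5$, and take at most two values if $m=6$.

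Assume that $m\le5$. Then no block in Lemma~\ref{sums} has size $p$. This leaves only $m=5$, with one block of size $2$ and one of size $3$. Thus neither $\lambda(ha_2)$ nor $\lambda(ha_3)$ is independent of $h$. By Lemma~\ref{five}, at least $\frac{25}{27}>\frac27$ of the elements of $A$ are singular, a contradiction.

Hence $m=6$, and the terms of $s_\lambda(a)$ form three opposite pairs. So do their $2$-parts, and therefore $s_\lambda(a_2)=0$. Let $\omega\in H$ have order $3$. By coprime action, $A_2$ is the direct sum of the $H$-submodules $B=[A_2,\omega]$ and $C=\cent{A_2}{\omega}$.

We claim that $H$ centralizes $C$. In the quotient of $G$ by $B$ and $A_{2'}$, the preimage of $\la\omega\ra$ is the direct product of a copy of $C$ and a group of order $3$. The latter is normal, and factoring it out leaves a $2$-group in which $C$ embeds as the image of $A$. This image is central by Lemma~\ref{super}, which proves the claim.

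Write $a_2=b+c$ with $b\in B$ and $c\in C$. Then $0=s_\lambda(a_2)=\lambda(c)s_\lambda(b)$, so $B$ has a singular element. Now $B$ satisfies Setting~\ref{set} and is a quotient module of $A$. By Proposition~\ref{quarter}, at least $\frac14>\frac17$ of the elements of $A$ are singular. This contradiction completes the proof.
\end{proof}

\begin{thmA}
If $G$ is a finite group with $\Pv G<\mathfrak a$, then $\Pv G=\frac{m-1}{m}$ for an integer $m$ with $1\le m\le 6$.
\end{thmA}

\begin{proof}
The group $G$ is solvable by Theorem~\ref{mt}, and $\mathfrak a<\frac67$. By Theorem~\ref{key}, $\N G$ is a subgroup, and its index $m$ is at most $6$. Hence $\Pv G=1-\frac1m$.
\end{proof}

\end{document}
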